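\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LC}{\operatorname{LC}_n}

\begin{document}

\title[Convexity of Ball's Bodies via Sums of Intervals]{Convexity of Ball's Bodies and Radial Mean Bodies\\ via Sums of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20; Secondary 52A30, 26B25}
\keywords{Log-concave functions, Ball's bodies, radial mean bodies, concave families}

\begin{abstract}
D. Langharst recently showed that the Ball bodies $K_p(g)$ of a log-concave function $g$ are convex for all $p>-1$, and deduced that the radial mean bodies of R. Gardner and G. Zhang are convex in the same range. We give a short, elementary proof of his theorem. Suitably dilated, the level sets of $g$ form a concave family of convex bodies, and the convexity of $K_p(g)$ then comes down to the fact that lengths add when two intervals are added. The argument uses neither Pr\'ekopa's theorem nor any smoothing of $g$, and it covers negative, zero and positive $p$ together.
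\end{abstract}

\maketitle

\section{Introduction}

Let $o$ be the origin of $\R^n$ and let $\R_+=[0,\infty)$. A function $g:\R^n\to\R_+$ is \textit{log-concave} if $-\log g$ is convex, with values in $(-\infty,\infty]$. As in \cite{L26}, $\LC^0$ stands for the class of upper semi-continuous, log-concave functions $g$ such that $0<\int_{\R^n}g<\infty$, $\max g=g(o)$, and $o$ is an interior point of the closure of $\{g>0\}$.

For $p>0$, K. Ball \cite{Ball88} attached a convex body $K_p(g)$ to such a function by integrating it along rays against $r^{p-1}$. The construction has a natural continuation to $-1<p\le0$, recalled in Definition~\ref{d:ball}, and D. Langharst proved that convexity persists there.

\begin{thm}[Langharst \cite{L26}]
\label{t:ball}
If $g\in\LC^0$ and $-1<p<\infty$, then $K_p(g)$ is a convex body with the origin in its interior.
\end{thm}

The proof in \cite{L26}, the only one we know of for negative $p$, derives a Hessian inequality for smooth $g$ from Pr\'ekopa's theorem. It then reaches the general statement by three limiting procedures: a recentered Gaussian convolution, a perturbation making the maximum unique, and the limit $p\to0$. In this note we work directly with $g$, and obtain Theorem~\ref{t:ball} by a change of variable from a statement about convex bodies.

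We call a family $(B_t)_{0<t<1}$ of subsets of $\R^n$ \textit{concave} if
\begin{equation}
\label{eq:concave}
(1-\lambda)B_s+\lambda B_t\subset B_{(1-\lambda)s+\lambda t}\qquad\text{for all } s,t,\lambda\in(0,1).
\end{equation}
A \textit{gauge} is a convex, positively $1$-homogeneous function from $\R^n$ to $\R_+$, and $\|x\|_B=\inf\{a>0:x\in aB\}$ is the Minkowski functional of $B$.

\begin{thm}
\label{t:family}
Let $(B_t)_{0<t<1}$ be a concave family of convex bodies with the origin in their interiors, and let $-1<p<\infty$. Set $N(o)=0$ and, for $x\neq o$,
\[
N(x)=\begin{cases}
\left(\int_0^1\|x\|_{B_t}^{-p}\dd t\right)^{-\frac1p}, & p\neq0,\\[1mm]
\exp\left(\int_0^1\log\|x\|_{B_t}\dd t\right), & p=0.
\end{cases}
\]
Then $N$ is a gauge, and $N(x)>0$ for $x\neq o$.
\end{thm}

When $g(o)=1$, the family that yields Theorem~\ref{t:ball} is $B_t=t\,\{g\ge t^{p+1}\}$.

Both ingredients have precedents. The closest earlier argument is the proof by D. Cordero-Erausquin, M. Fradelizi, G. Paouris and P. Pivovarov \cite[Theorem 3.1]{CFPP15} of Ball's theorem and its extension by S. Bobkov \cite{Bob10}. They apply the Borell--Brascamp--Lieb inequality, which requires $p>0$, to the convex function $(x,t)\mapsto t\,g(x/t)^{-1/(p+1)}$. Our bodies $B_t$ are the slices of a sublevel set of that function; sets of this kind also occur in the ratio-of-uniforms sampling method \cite{KM77,Ley00}. To prove Theorem~\ref{t:family}, we equalize two suprema and compare level sets, as R. Henstock and A. M. Macbeath did in \cite{HM53} (see also \cite{BL76}). What we add is the observation that, once $K_p(g)$ is expressed through the bodies $B_t$, this classical device works for every $p>-1$.

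The main application of Theorem~\ref{t:ball} concerns the radial $p$th mean bodies $R_pK$ of a convex body $K$. R. Gardner and G. Zhang \cite{GZ98} defined them for $p>-1$, proved them convex for $p\ge0$, and left negative $p$ open. J. Haddad \cite{Had} settled the planar case, and Langharst the general one.

\begin{thm}[Langharst \cite{L26}]
\label{t:radial}
For every convex body $K\subset\R^n$ and every $-1<p<\infty$, the set $R_pK$ is an origin-symmetric convex body.
\end{thm}

Section~\ref{s:prelim} contains the definitions and two uses of Fubini's theorem. Theorem~\ref{t:family} is proved in Section~\ref{s:family}, Theorem~\ref{t:ball} in Section~\ref{s:ball}, and Theorem~\ref{t:radial} in Section~\ref{s:radial}.

\section{Preliminaries on means and Ball bodies}
\label{s:prelim}

Fix $-1<p<\infty$, and write $|I|$ for the Lebesgue measure of $I\subset\R$. If $B$ is a convex body with the origin in its interior and $x\ne o$, the radial function $\rho_B(x)=1/\|x\|_B$ is positive and finite, and for $r>0$ we have $\rho_B(x)\ge r$ if and only if $rx\in B$.

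The $p$th mean of a positive random variable $f$ is
\[
M_p(f)=(\E f^p)^{\frac1p}\quad(p\neq0),\qquad M_0(f)=\exp(\E\log f).
\]
Functions on $(0,1)$ are viewed as random variables with respect to Lebesgue measure. To handle all $p$ together, put
\[
\varphi(a)=\int_1^a r^{p-1}\dd r,\qquad a>0,
\]
which equals $(a^p-1)/p$ for $p\ne0$ and $\log a$ for $p=0$. If $\varphi(f)$ is integrable, then $0<M_p(f)<\infty$ and Fubini's theorem gives
\begin{equation}
\label{eq:cake}
\varphi(M_p(f))=\E\varphi(f)=\int_0^\infty r^{p-1}\left(\PP(f\ge r)-\chi_{(0,1]}(r)\right)\dd r.
\end{equation}

The following definition is the one used in \cite{L26}. In it, $\mathrm{d}(-g(rx))$ is the Lebesgue--Stieltjes measure on $(0,\infty)$ that assigns mass $g(rx)$ to $[r,\infty)$.

\begin{defn}
\label{d:ball}
For $g\in\LC^0$, set $K_p(g)=\{x:\|x\|_{K_p(g)}\le1\}$, where $\|o\|_{K_p(g)}=0$ and, for $x\ne o$,
\[
\|x\|_{K_p(g)}=\begin{cases}
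\left(\frac{p}{g(o)}\int_0^\infty r^{p-1}(g(rx)-g(o))\dd r\right)^{-\frac1p}, & -1<p<0,\\[1mm]
\exp\left(-\frac1{g(o)}\int_0^\infty\log r\dd(-g(rx))\right), & p=0,\\[1mm]
\left(\frac{p}{g(o)}\int_0^\infty r^{p-1}g(rx)\dd r\right)^{-\frac1p}, & p>0.
\end{cases}
\]
\end{defn}

Each of the three expressions is the reciprocal of a $p$th mean.

\begin{lem}
\label{l:mean}
Let $x\neq o$, and let $f$ be a positive random variable such that $\PP(f\ge r)=g(rx)/g(o)$ for all $r>0$. Then $\|x\|_{K_p(g)}=1/M_p(f)$, in the sense that if either side is defined, then so is the other and they agree.
\end{lem}

\begin{proof}
By Tonelli's theorem, $\E f^p$ equals $p\int_0^\infty r^{p-1}\PP(f\ge r)\dd r$ if $p>0$, and $-p\int_0^\infty r^{p-1}\PP(f<r)\dd r$ if $p<0$. For $p=0$, note that the law of $f$ is $\mathrm{d}(-g(rx))/g(o)$.
\end{proof}

\section{Means of a concave family}
\label{s:family}

\begin{proof}[Proof of Theorem~\ref{t:family}]
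For $x\neq o$, let $f_x(t)=\rho_{B_t}(x)$, so that $N(x)=1/M_p(f_x)$. Applying \eqref{eq:concave} to the points $f_x(s)x\in B_s$ and $f_x(t)x\in B_t$ shows that $f_x$ is concave on $(0,1)$. Since it is also positive,
\[
2f_x(\tfrac12)\min\{t,1-t\}\le f_x(t)\le 2f_x(\tfrac12).
\]
As $p>-1$, it follows that $\varphi(f_x)$ is integrable and $0<N(x)<\infty$.

Clearly $N$ is positively $1$-homogeneous, so it remains to show that $N(v+w)\le N(v)+N(w)$. We may assume that $v$, $w$ and $v+w$ are nonzero. Write $v=ax$ and $w=by$, choosing $a,b>0$ so that
\begin{equation}
\label{eq:normal}
\sup f_x=\sup f_y=1,
\end{equation}
and put $\lambda=b/(a+b)$ and $z=(1-\lambda)x+\lambda y=(v+w)/(a+b)$. The inequality to be proved becomes
\begin{equation}
\label{eq:goal}
N(z)\le(1-\lambda)N(x)+\lambda N(y).
\end{equation}

For $r>0$, consider the interval
\[
I_x(r)=\{f_x\ge r\}=\{t\in(0,1):rx\in B_t\},
\]
and define $I_y(r)$ and $I_z(r)$ likewise. By \eqref{eq:concave},
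\[
I_z(r)\supset(1-\lambda)I_x(r)+\lambda I_y(r).
\]
By \eqref{eq:normal}, the two intervals on the right are both non-empty if $r<1$, and both empty if $r>1$. In either case,
\begin{equation}
\label{eq:lengths}
|I_z(r)|\ge(1-\lambda)|I_x(r)|+\lambda|I_y(r)|.
\end{equation}

Finally, let $\psi(s)=\varphi(1/s)$. Since $\psi'(s)=-s^{-p-1}$ and $p>-1$, the function $\psi$ is strictly decreasing and convex on $(0,\infty)$. Inserting \eqref{eq:lengths} into \eqref{eq:cake} and then using the convexity of $\psi$, we get
\[
\psi(N(z))\ge(1-\lambda)\psi(N(x))+\lambda\psi(N(y))\ge\psi\bigl((1-\lambda)N(x)+\lambda N(y)\bigr).
\]
Because $\psi$ is strictly decreasing, this gives \eqref{eq:goal}.
\end{proof}

\section{Convexity of Ball bodies}
\label{s:ball}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
Dividing by $g(o)$, we may assume that $g(o)=1$.

\smallskip
\noindent\textbf{Step 1: The concave family.}
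The function
\[
W=g^{-\frac1{p+1}}=\exp\left(\frac{-\log g}{p+1}\right):\R^n\to[1,\infty]
\]
is convex. The convex set $\{g>0\}$ has the same interior as its closure, so $W$ is finite near $o$, and hence continuous at $o$. For $0<u<1$, the level set $L_u=\{g\ge u\}$ is therefore a convex neighborhood of $o$. It is closed because $g$ is upper semi-continuous. It has finite volume because $g$ is integrable, and so, being convex with non-empty interior, it is bounded. Thus the sets
\[
B_t=t\,L_{t^{p+1}}=\{x\in\R^n:tW(x/t)\le1\},\qquad 0<t<1,
\]
are convex bodies with the origin in their interiors.

Let $x\in B_s$, $y\in B_t$, $\lambda\in(0,1)$ and $\tau=(1-\lambda)s+\lambda t$. The convexity of $W$, with the weights $(1-\lambda)s/\tau$ and $\lambda t/\tau$, gives
\[
\tau\,W\!\left(\frac{(1-\lambda)x+\lambda y}{\tau}\right)\le(1-\lambda)\,sW(x/s)+\lambda\,tW(y/t)\le1.
\]
Hence $(B_t)$ is a concave family. Let $N$ be the gauge provided by Theorem~\ref{t:family}.

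\smallskip
\noindent\textbf{Step 2: The change of variable.}
Fix $x\ne o$ and put $f(u)=\rho_{L_u}(x)$ for $0<u<1$. Then $\rho_{B_t}(x)=tf(t^{p+1})$. If $p\neq0$, the substitution $u=t^{p+1}$ yields
\[
N(x)^{-p}=\int_0^1t^pf(t^{p+1})^p\dd t=\frac1{p+1}\int_0^1f(u)^p\dd u,
\]
while if $p=0$,
\[
-\log N(x)=\int_0^1\log\bigl(tf(t)\bigr)\dd t=-1+\int_0^1\log f(u)\dd u.
\]
So $1/M_p(f)=c_pN(x)$, where $c_p=(p+1)^{-1/p}$ for $p\neq0$ and $c_0=1/e$.

On the other hand, $f(u)\ge r$ if and only if $u\le g(rx)$, so that $|\{f\ge r\}|=g(rx)$. By Lemma~\ref{l:mean},
\[
\|x\|_{K_p(g)}=c_pN(x).
\]
Thus $\|\cdot\|_{K_p(g)}$ is a finite gauge, positive away from $o$. Such a function is continuous, so its unit ball is compact and convex and has $o$ in its interior.
\end{proof}

We record a by-product, which is not needed elsewhere. For $p>0$ it is contained in Bobkov's theorem \cite{Bob10}.

\begin{cor}
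\label{c:wider}
Theorem~\ref{t:ball} remains true if the log-concavity of $g$ is replaced by the convexity of $g^{-1/(p+1)}$, the other hypotheses being kept.
\end{cor}

\begin{proof}
Log-concavity was used only to show that $W$ is convex.
\end{proof}

The exponent in Corollary~\ref{c:wider} is optimal. Indeed, let $0<k<p+1$ and $g(x)=(1+|x_2|)^{-k}\chi_{[-1,1]^2}(x)$ on $\R^2$, so that $g^{-1/k}$ is convex. For $0\le\varepsilon<1$, put $h(\varepsilon)=\|(1,\varepsilon)\|_{K_p(g)}$. By Lemma~\ref{l:mean} and \eqref{eq:cake},
\[
\psi(h(\varepsilon))=\int_0^1r^{p-1}\bigl((1+r\varepsilon)^{-k}-1\bigr)\dd r
=-\frac{k\varepsilon}{p+1}+\frac{k(k+1)\varepsilon^2}{2(p+2)}+O(\varepsilon^3).
\]
Since $\psi(1+\delta)=-\delta+\frac{p+1}2\delta^2+O(\delta^3)$, we find
\[
h(\varepsilon)=1+\frac{k\varepsilon}{p+1}+\frac{k(k-p-1)\varepsilon^2}{2(p+1)(p+2)}+O(\varepsilon^3).
\]
The quadratic term is negative, so $h$ is not convex.

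\section{Radial mean bodies}
\label{s:radial}

For completeness, we include the standard passage from Ball bodies to radial mean bodies; compare \cite{GZ98,L26}.

\begin{defn}[\cite{GZ98}]
Let $K\subset\R^n$ be a convex body and let $Y$ be uniformly distributed in its interior. The radial $p$th mean body $R_pK$ is the star-shaped set whose radial function at $x\ne o$ is $M_p(\rho_{K-Y}(x))$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{t:radial}]
The covariogram $g_K(x)=\vol_n(K\cap(K+x))$ is continuous, even and compactly supported, and its maximum is $g_K(o)=\vol_n(K)>0$. By the convexity of $K$,
\[
K\cap\bigl(K+(1-\lambda)x+\lambda y\bigr)\supset(1-\lambda)\bigl(K\cap(K+x)\bigr)+\lambda\bigl(K\cap(K+y)\bigr).
\]
The Brunn--Minkowski inequality $\vol_n((1-\lambda)A+\lambda C)\ge\vol_n(A)^{1-\lambda}\vol_n(C)^\lambda$ for non-empty compact convex sets $A,C$ (see \cite[Section 7.1]{Sch14}) now shows that $g_K$ is log-concave. Hence $g_K\in\LC^0$. For $x\ne o$ and $r>0$,
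\[
\PP\bigl(\rho_{K-Y}(x)\ge r\bigr)=\PP(Y+rx\in K)=\frac{g_K(rx)}{g_K(o)},
\]
so $R_pK=K_p(g_K)$ by Lemma~\ref{l:mean}. This set is a convex body by Theorem~\ref{t:ball}, and it is origin-symmetric because $g_K$ is even.
\end{proof}

The functional, weighted and higher-order radial mean bodies listed in \cite[Section 5]{L26} are also Ball bodies of log-concave functions satisfying the hypotheses of Theorem~\ref{t:ball}, so the proof above covers them as well.

\end{document}
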